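\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\e{\mathrm{e}}
\newcommand\dd{\mathrm{d}}
\newcommand\A{\mathcal{A}}
\newcommand\V{\mathcal{V}}
\newcommand\W{\mathcal{W}}
\newcommand\bm{\mathbf{m}}
\newcommand\Ind{\mathbf{1}}
\newcommand\less{\lambda_{\mathrm{ess}}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title{On the exact condition for exponential convergence\\ of growth-fragmentation semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We characterize exponentially fast Malthusian behavior for irreducible growth-fragmentation semigroups with locally bounded rates and arbitrary kernels. It occurs if and only if the Malthus exponent exceeds an essential exponent, given by a variational formula, and the jump sizes are spread out. When the jump sizes have a density, we also identify the best rate of convergence over all weighted norms. For self-similar kernels, we compute the essential exponent for slowly oscillating rates, and we find sharp thresholds on the balance between growth and fragmentation. For uniform splitting and sublinear growth, the threshold at infinity is $3-2\sqrt2$.
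\end{abstract}

\section{Introduction}

Cells, polymers and many other particles gain mass continuously and lose it abruptly, by breaking into pieces. When they do not interact, their average evolution is governed by an operator
\[
\A f(x)=c(x)f'(x)+kf(x)-K(x)f(x),\qquad kf(x):=\int_{(0,x)}f(y)\,k(x,\dd y),\qquad x>0.
\]
A particle of mass $x$ grows at speed $c(x)$, splits at rate $K(x)$, and produces fragments of mass $y$ at rate $k(x,\dd y)$. We write $\bar k(x,\dd y)=x^{-1}y\,k(x,\dd y)$ and $\bar K(x)=\bar k(x,(0,x))$, so that splitting conserves mass when $K=\bar K$.

Let $(T_t)_{t\ge0}$ be the associated semigroup. One speaks of Malthusian behavior with exponential speed if there are $\rho\in\RR$, $\beta>0$, a positive function $h$ and a Radon measure $\nu\neq0$ such that
\begin{equation}\label{e:exp}
\sup_{t\ge0}\ \e^{\beta t}\,\bigl|\e^{-\rho t}T_tf(x)-h(x)\ip{\nu}{f}\bigr|<\infty
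\end{equation}
for every $x>0$ and every $f$ in the space $\mathcal C_c$ of continuous functions with compact support in $(0,\infty)$.

Bertoin and Watson \cite{BW} studied this question through a Feynman-Kac formula, and expressed the Malthus exponent $\lambda$ in terms of the return times of a Markov process. They assumed that $c(x)/x$ and $K$ are bounded, that mass is conserved, and that $k$ has a density. In that setting, Bertoin \cite{B} characterized Malthusian behavior without a rate, and proved \eqref{e:exp} under the criterion
\begin{equation}\label{e:B}
\limsup_{x\to0,\infty}c(x)/x<\lambda,
\end{equation}
which is not necessary. Here and below, $x\to0,\infty$ means that $x$ leaves every compact subset of $(0,\infty)$. Cavalli \cite{Ca} adapted these results to the case where $0$ is an entrance boundary.

A second line of work relies on Harris-type theorems and quasi-stationarity \cite{BCGM,CGY,CV,VW}. The most general results that we know are those of Villemonais and Watson \cite{VW}, who obtain exponential convergence from a Lyapunov function and a Doeblin-type hypothesis on $k$. Abstract Lyapunov and Doeblin conditions are also known to be necessary for convergence that is uniform in a weighted norm \cite{BCGM}. Our purpose is to determine exactly when \eqref{e:exp} holds, how fast the convergence can be, and which explicit conditions on the rates are sharp.

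The coefficients are measurable, $c$ is positive, and we assume that
\begin{equation}\label{e:H1}
c,\ 1/c,\ K\text{ and }\bar K\text{ are locally bounded on }(0,\infty).
\end{equation}
Set $s(x)=\int_1^x\dd y/c(y)$. Let $X$ be the Markov process that jumps according to $\bar k$, with $s(X)$ increasing at unit speed between jumps. It is killed at the time $\zeta\le\infty$ when it reaches $\infty$ or its jumps accumulate. We write $H(F)=\inf\{t>0:X_t\in F\}$ and $H(y)=H(\{y\})$. Our only other standing assumption is irreducibility:
\begin{equation}\label{e:H2}
\PP_x(H(y)<\infty)>0\qquad\text{for all }x,y>0.
\end{equation}
The minimal semigroup associated with $\A$ is
\[
T_tf(x)=\EE_x\bigl(\W_tf(X_t)\bigr),\qquad
\W_t:=\frac{X_0}{X_t}\exp\int_0^t\Bigl(\frac{c(X_v)}{X_v}+\bar K(X_v)-K(X_v)\Bigr)\dd v,
\]
where $\W_t=0$ for $t\ge\zeta$, including $t=\infty$. Under the assumptions of \cite{B}, this is the semigroup studied there. As in \cite{BW}, up to a factor $x/y$ in the first formula, we put
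\[
L_{x,y}(q)=\EE_x\bigl(\e^{-qH(y)}\W_{H(y)}\bigr),\qquad
\lambda=\inf\{q\in\RR:L_{x,x}(q)<1\}\in(-\infty,\infty].
\]

Two further objects enter our criterion. Let $\V$ be the set of positive, locally absolutely continuous functions $V$ such that $kV$ is locally integrable. We shall see that $\lambda=\inf_{V\in\V}\operatorname{ess\,sup}\A V/V$. By analogy with Persson's formula for the essential spectrum of a Schr\"odinger operator \cite{Pe}, we define the \emph{essential exponent}
\[
\less:=\inf_{V\in\V}\omega(V)\le\lambda,\qquad\text{where}\quad
\omega(V):=\operatorname*{ess\,lim\,sup}_{x\to0,\infty}\frac{\A V(x)}{V(x)}.
\]
Next, take any finite measure equivalent to $\dd x\,k(x,\dd y)$, and let $J$ be its image under $(x,y)\mapsto s(x)-s(y)$. Thus $J$ describes the time needed to grow back the mass lost in a jump; only its null sets matter. A measure is \emph{spread out} if one of its convolution powers is not singular with respect to Lebesgue measure.

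\begin{theorem}\label{T1}
The exponential convergence \eqref{e:exp} holds if and only if
\[
\less<\lambda\qquad\text{and}\qquad J\text{ is spread out.}
\]
In that case $\rho=\lambda$. Further, for every $V\in\V$ with $\omega(V)<\lambda$, we have $\ip\nu V<\infty$ and there are $C,\beta>0$ such that
\begin{equation}\label{e:unif}
\bigl|\e^{-\lambda t}T_tf(x)-h(x)\ip\nu f\bigr|\le C\e^{-\beta t}V(x)\qquad\text{for all }t\ge0,\ x>0,\ |f|\le V.
\end{equation}
The inequality $\less<\lambda$ already follows if \eqref{e:exp} holds for a single $x$ and a single nonnegative $f\in\mathcal C_c$ with $\ip\nu f>0$.
\end{theorem}

When $k$ has a density, $J$ is absolutely continuous, and Bertoin's criterion \eqref{e:B} is the choice $V(x)=x$. The sufficiency part of Theorem~\ref{T1} is close in spirit to \cite{VW}, but needs neither a Doeblin hypothesis nor non-explosion. The necessity part shows that pointwise exponential convergence always comes from a spectral gap.

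We turn to the size of that gap. Call $z\in\mathbb C$ an \emph{eigenvalue} if there is a function $\psi\not\equiv0$ with $T_t\psi=\e^{zt}\psi$ for all $t$, and $|\psi|\le V$ for some $V\in\V$ with $\omega(V)<\Re z$. Let $\lambda_1$ be the supremum of the real parts of the eigenvalues other than $\lambda$, with $\sup\emptyset=-\infty$.

\begin{theorem}\label{T2}
Suppose that $\less<\lambda$ and that $J$ is absolutely continuous.
\begin{enumerate}
\item For every $q>\less$, only finitely many eigenvalues satisfy $\Re z\ge q$. If none has real part $q$, and $V\in\V$ satisfies $\omega(V)<q$, then
\[
T_tf(x)=\sum_{z:\ \Re z>q}\e^{zt}P_{z,f,x}(t)+O\bigl(\e^{qt}V(x)\bigr)
\]
uniformly in $t\ge0$, $x>0$ and $|f|\le V$. The sum runs over eigenvalues, and the $P_{z,f,x}$ are polynomials.
\item The supremum of the exponents $\beta$ such that \eqref{e:unif} holds for some positive $\nu$-integrable function $V$ equals $\lambda-\max(\less,\lambda_1)$.
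\end{enumerate}
\end{theorem}

Our last two results make the criterion explicit for conservative self-similar kernels, that is,
\begin{equation}\label{e:ss}
kf(x)=K(x)\int_{(0,1)}f(ux)\,p(\dd u),\qquad\text{with }\int_{(0,1)} u\,p(\dd u)=1.
\end{equation}
In this case we write $\gamma(x)=c(x)/x$, $M(\theta)=\int u^\theta p(\dd u)\in(0,\infty]$, and
\[
\Psi(a,b)=\inf_{\theta\in\RR}\bigl\{a\theta+b(M(\theta)-1)\bigr\},\qquad a\ge0,\ b>0.
\]

\begin{theorem}\label{T3}
Assume \eqref{e:ss}. Suppose that $\gamma$ and $K$ are bounded, that $\liminf_{x\to0,\infty}K(x)>0$, and that $\gamma(ux)-\gamma(x)$ and $K(ux)-K(x)$ tend to $0$ as $x\to0,\infty$, uniformly in $u\in[1/2,1]$. Let $\Gamma$ be the set of cluster points of $(\gamma(x),K(x))$ as $x\to0,\infty$. Then
\[
\less=\sup_{(a,b)\in\Gamma}\Psi(a,b).
\]
\end{theorem}

For uniform splitting, $p(\dd u)=2\,\dd u$, one finds $\Psi(a,b)=a-(\sqrt{2a}-\sqrt b)^2$. For such rates, \eqref{e:B} therefore becomes necessary and sufficient once $(\sqrt{2\gamma(x)}-\sqrt{K(x)})^2$ is subtracted from $c(x)/x$. The upper bound on $\less$ builds on the power weights used in \cite{CGY,VW}; the main point is the matching lower bound. Formulas of a similar flavor appear in \cite{Ca2} for piecewise linear growth and in \cite{IR} for stochastic networks.

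The next criterion does not involve $\lambda$ and allows unbounded rates. Put
\[
r(x)=\frac{xK(x)}{c(x)},\qquad r_-=\sup_{\theta<0}\frac{|\theta|}{M(\theta)-1},\qquad r_+=\inf_{\theta>1}\frac{\theta}{1-M(\theta)}.
\]

\begin{theorem}\label{T4}
Assume \eqref{e:ss}. Suppose that, as $x\to0$, one of the following holds:
\begin{itemize}[leftmargin=3.5em]
\item[\rm(0a)] $\limsup r(x)<r_-$;
\item[\rm(0b)] $\limsup r(x)<r_+$ and $c(x)/x\to0$;
\item[\rm(0c)] $K/c$ is integrable near $0$ and $M(0)<\infty$.
\end{itemize}
Suppose also that, as $x\to\infty$, one of the following holds:
\begin{itemize}[leftmargin=3.5em]
\item[\rm($\infty$a)] $\liminf r(x)>r_+$;
\item[\rm($\infty$b)] $\liminf r(x)>r_-$ and $c(x)/x\to0$.
\end{itemize}
Then $\less\le0<\lambda$, so \eqref{e:exp} holds provided that $J$ is spread out. For every $p$, none of the four thresholds can be improved.
\end{theorem}

For uniform splitting $r_\pm=3\pm2\sqrt2$, and for equal mitosis $r_-\approx0.335$ and $r_+\approx3.86$. The classical hypothesis at infinity is $r(x)\to\infty$ \cite{CGY,DG}. Villemonais and Watson \cite{VW} weakened it to ($\infty$a), also in an averaged form, assuming that $K/c$ is integrable near $0$. For uniform splitting and sublinear growth, the threshold at infinity is thus $3+2\sqrt2$ in \cite{VW}. Under further assumptions, it is $2$ in \cite{B} and $1/2$ in \cite{Ca}. Theorem~\ref{T4} shows that its true value is $3-2\sqrt2$. It also shows that the constant of \cite{VW} is optimal when growth is allowed to be linear.

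Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{s:1} and~\ref{s:2}. Section~\ref{s:3} treats self-similar kernels and ends with some comments, including a test for $\lambda>\less$ by an initial value problem. Throughout, we use without mention that $\W$ is a multiplicative functional. Relations involving $\A V$ are meant almost everywhere, and $C$ denotes a constant that may change from line to line.

\section{Proof of Theorem \ref{T1}}\label{s:1}

Since $X$ has no positive jumps, it cannot stay long in a compact interval without hitting a fine finite net. A function $V$ with $\omega(V)<\lambda$ therefore reduces the problem to a renewal equation with a finite matrix, and the Perron-Frobenius theorem takes the place of the Krein-Rutman theorem in \cite{B}. For the converse, we build such a function from a rank-one minorization of the resolvent.

\subsection{Supersolutions and the Malthus exponent}

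We begin with a standard change of measure. For $V\in\V$, let $\PP^V_x$ be the law of the process with the same flow as $X$ and with jump kernel $V(y)k(x,\dd y)/V(x)$, killed in the same way.

\begin{lemma}\label{L:tilt}
If $\tau$ is the minimum of a hitting time and a constant in $[0,\infty]$, then
\[
\EE_x\bigl(\e^{-q\tau}\W_\tau V(X_\tau)\bigr)=V(x)\,\EE^V_x\Bigl(\exp\int_0^\tau\Bigl(\frac{\A V}{V}(X_t)-q\Bigr)\dd t,\ \tau<\zeta\Bigr).
\]
\end{lemma}

\begin{proof}
Consider a path stopped at $\tau<\zeta$, with jumps from $x_i$ to $y_i$ at times $t_i$. By the chain rule along the flow,
\[
\frac{V(X_\tau)}{V(x)}=\exp\Bigl(\int_0^\tau\frac{cV'}{V}(X_t)\dd t\Bigr)\prod_i\frac{V(y_i)}{V(x_i)}.
\]
Applied to the identity function, this shows that the weight of the path under $\W_\tau\cdot\PP_x$ is
\begin{equation}\label{e:path}
\exp\Bigl(-\int_0^\tau K(X_t)\dd t\Bigr)\prod_ik(x_i,\dd y_i)\,\dd t_i.
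\end{equation}
Its weight under $\PP_x^V$ is obtained by replacing $K$ by $kV/V$ and multiplying by $\prod_iV(y_i)/V(x_i)$. Comparing the two weights gives the claim.
\end{proof}

Let $G_q=\int_0^\infty\e^{-qt}T_t\,\dd t$, and let $V=G_q\varphi$ with $\varphi\ge0$. Decompose the path at its first jump and use \eqref{e:path}. For $x<y$ we get, in $[0,\infty]$,
\begin{equation}\label{e:first}
V(x)=\e^{-Q(x,y)}V(y)+\int_x^y\e^{-Q(x,v)}\,\frac{\varphi(v)+kV(v)}{c(v)}\,\dd v,\qquad Q(x,y):=\int_x^y\frac{q+K}{c}.
\end{equation}

\begin{lemma}\label{L:green}
\begin{enumerate}
\item If $\varphi\ge0$ and $0<G_q\varphi(x_0)<\infty$ for some $x_0$, then $V=G_q\varphi$ belongs to $\V$ and $\A V=qV-\varphi$.
\item We have $q\ge\lambda$ if and only if some $V\in\V$ satisfies $\A V\le qV$. In particular, $\lambda$ does not depend on the point used to define it.
\item Let $f\in\mathcal C_c$ be nonnegative and nonzero. Then $G_qf$ is finite everywhere for $q>\lambda$, and infinite everywhere for $q<\lambda$.
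\end{enumerate}
\end{lemma}

\begin{proof}
(i) The strong Markov property gives $V(x)\ge L_{x,y}(q)V(y)$ for all $x,y$. By \eqref{e:H2}, $V$ is finite and positive everywhere. Now \eqref{e:first} shows that $V\in\V$, and differentiating it gives the equation.

(ii) Define $\lambda$ using the point $x_0$. The function $L_{x_0,x_0}$ is right-continuous, and it is strictly decreasing where it is finite. Hence $q\ge\lambda$ is equivalent to $L_{x_0,x_0}(q)\le1$. If $\A V\le qV$, this inequality follows from Lemma~\ref{L:tilt}.

Conversely, suppose first that $L_{x_0,x_0}(q)=1$, and let $V(x)=L_{x,x_0}(q)>0$. This function is finite, because $\PP_{x_0}(H(x)<H(x_0))>0$ for $x\neq x_0$. Since $V(x_0)=1$, it satisfies \eqref{e:first} with $\varphi=0$. So $V\in\V$ and $\A V=qV$.

Suppose next that $L_{x_0,x_0}(q)<1$, and let $f=\Ind_{[x_0/2,x_0)}$. Then
\[
G_qf(x_0)=\frac{Z}{1-L_{x_0,x_0}(q)},\qquad Z:=\int_0^\infty\EE_{x_0}\bigl(\e^{-qt}\W_tf(X_t),\ t<H(x_0)\bigr)\dd t.
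\]
From $y\in[x_0/2,x_0)$, the path that reaches $x_0$ without jumping has discounted weight $\e^{-Q(y,x_0)}\ge\varepsilon$, for some constant $\varepsilon>0$. By the Markov property, $\varepsilon Z$ is at most the expectation of $\e^{-qH(x_0)}\W_{H(x_0)}$ times the time spent in $[x_0/2,x_0)$ between the last jump and $H(x_0)$. That time is at most $s(x_0)-s(x_0/2)$. Hence $Z<\infty$, and (i) provides $V$.

(iii) If $\lambda<\infty$, then (ii) and Lemma~\ref{L:tilt} give $V\in\V$ with $T_tV\le\e^{\lambda t}V$, and $f\le CV$. This proves the first claim. The second follows from (i) and (ii).
\end{proof}

\subsection{Reduction to a finite matrix}

For a finite set $F\subset(0,\infty)$, $x>0$ and $y\in F$, define
\begin{align*}
T^F_tf(x)&=\EE_x\bigl(\W_tf(X_t),\ t<H(F)\bigr),\\
m^F_{x,y}(\dd t)&=\EE_x\bigl(\W_{H(F)},\ H(F)\in\dd t,\ X_{H(F)}=y\bigr).
\end{align*}
A hat denotes the Laplace transform. We say that $F$ is \emph{$(V,q)$-adapted} if, for some $C$ and all $t,x$,
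\begin{equation}\label{e:adapt}
T^F_tV(x)\le C\e^{qt}V(x)\qquad\text{and}\qquad\sum_{y\in F}\hat m^F_{x,y}(q)\le CV(x).
\end{equation}

\begin{lemma}\label{L:net}
Let $V\in\V$ and $q>\omega(V)$. There is a finite set $F$ such that every finite set containing $F$ is $(V,q)$-adapted.
\end{lemma}

\begin{proof}
The function $g=(\A V/V-q)^+$ is locally integrable and vanishes outside some interval $[a,b]$. Choose $F=\{a=x_1<\dots<x_n=b\}$ such that
\[
\int_{x_i}^{x_{i+1}}\Bigl(g+\frac{kV}{V}\Bigr)\frac{\dd x}{c(x)}\le\ln\frac43\qquad\text{for all }i.
\]
Under $\PP^V_x$, cut the path on $[0,H(F)\wedge\zeta)$ at its jump times. A piece that starts outside $[a,b)$ contributes nothing to $\int g(X_t)\dd t$. A piece that starts in $[a,b)$ stays in a single cell, so it contributes at most $\ln(4/3)$. Given the past, such a piece ends by hitting $F$ with probability at least $3/4$. The number $N$ of these pieces thus satisfies $\PP^V_x(N>j)\le4^{-j}$, whence $\EE^V_x((4/3)^N)\le3/2$.

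Lemma~\ref{L:tilt} now gives $\EE_x(\e^{-q\tau}\W_\tau V(X_\tau))\le\frac32V(x)$ for $\tau=t\wedge H(F')$, whenever $F'\supset F$ and $t\in[0,\infty]$. This proves \eqref{e:adapt}.
\end{proof}

Let $F$ be $(V,q)$-adapted, and write $\bm=(m^F_{x,y})_{x,y\in F}$ and $\mathbf U=\sum_{n\ge0}\bm^{*n}$. The strong Markov property gives
\begin{equation}\label{e:ren}
T_tf(x)=T^F_tf(x)+\sum_{y\in F}\int_{[0,t]}m^F_{x,y}(\dd v)\,T_{t-v}f(y).
\end{equation}
The set $F$ is visited finitely often before any time $t<\zeta$. Decomposing at the last visit, we get
\begin{equation}\label{e:dec}
T_tf(x)=T^F_tf(x)+\sum_{y,y'\in F}\bigl(m^F_{x,y}*\mathbf U_{y,y'}*T^F_\cdot f(y')\bigr)(t).
\end{equation}
For real $z\ge q$, the matrix $\hat\bm(z)$ is finite, nonnegative and irreducible. Its spectral radius $\varrho(z)$ is continuous and tends to $0$ as $z\to\infty$. In particular, \eqref{e:dec} shows that $T_tV\le C\e^{Ct}V$.

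Take $f\in\mathcal C_c$ nonnegative, and positive on $F$. By \eqref{e:dec}, for $z>q$ the function $G_zf$ is finite on $F$ if and only if $\varrho(z)<1$. Lemma~\ref{L:green}(iii) then shows that
\begin{equation}\label{e:rad}
\lambda<\infty,\qquad\text{and}\qquad\varrho(\lambda)=1\ \text{ if }q<\lambda.
\end{equation}

\subsection{The role of the jump sizes}

Let $\Delta_i$ be the absolute size of the $i$-th jump of $s(X)$, and let $N_t$ be the number of jumps up to time $t$. Then
\begin{equation}\label{e:clock}
s(X_t)=s(X_0)+t-(\Delta_1+\dots+\Delta_{N_t}),\qquad t<\zeta.
\end{equation}
Given the past, the two endpoints of the next jump have a law that is absolutely continuous with respect to $\dd x\,k(x,\dd y)$. Hence, on the event that $n$ jumps occur, the law of $\Delta_1+\dots+\Delta_n$ is absolutely continuous with respect to $J^{*n}$.

\begin{lemma}\label{L:spread}
Suppose that $\lambda<\infty$ and that $J$ is spread out. Then $\eta(\dd t):=\e^{-\lambda t}m^{\{1\}}_{1,1}(\dd t)$ is spread out.
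\end{lemma}

\begin{proof}
Let $J_{a,b}$ be the part of $J$ that comes from jumps with both endpoints in $(a,b)$. By monotone convergence, there are $n$ and $a<1<b$ such that $J_{a,b}^{*n}$ is not singular.

Consider the paths from $1$ that hit $a$, then reach $b$ after exactly one jump, which lands above $a$, and then hit $1$. Weight them by $\e^{-\lambda t}\W_t$. By \eqref{e:clock} and \eqref{e:H2}, their duration has distribution $\sigma*J'$, where $\sigma\neq0$ and $J'$ is equivalent to $J_{a,b}$. A concatenation of $n$ such loops ends at a return time to $1$. So $\sum_j\eta^{*j}$ dominates $\sigma^{*n}*J'^{*n}$, which is not singular.
\end{proof}

\subsection{Sufficiency}

We use the following theorem of Stone; see \cite[Theorem VII.2.10]{As}. If $\eta$ is a spread out probability measure on $(0,\infty)$ with mean $\bar\eta$ and with some exponential moment, then
\[
\sum_{j\ge0}\eta^{*j}(\dd t)=\bar\eta^{-1}\dd t+R(\dd t),\qquad\text{where}\quad\int\e^{\varepsilon t}|R|(\dd t)<\infty\ \text{ for some }\varepsilon>0.
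\]

Suppose that $J$ is spread out and $\omega(V)<q<\lambda$. Take a $(V,q)$-adapted set $F$ containing $1$. By \eqref{e:rad} and the Perron-Frobenius theorem, the submatrix of $\hat\bm(\lambda)$ indexed by $F\setminus\{1\}$ has spectral radius less than $1$. The same is true at $\lambda-\delta$, for some $\delta\in(0,\lambda-q)$.

Now decompose the path before $H(1)$ at its visits to $F\setminus\{1\}$, as in \eqref{e:dec}. The series that replaces $\mathbf U$ has a finite Laplace transform at $\lambda-\delta$. It follows that the singleton $\{1\}$ is $(V,\lambda-\delta)$-adapted.

In particular $L_{1,1}(\lambda-\delta)<\infty$, so $L_{1,1}(\lambda)=1$ by continuity. The measure $\eta$ of Lemma~\ref{L:spread} thus satisfies the hypotheses of Stone's theorem. For $|f|\le V$, the function $z_f(t)=\e^{-\lambda t}T^{\{1\}}_tf(1)$ is bounded in absolute value by $C\e^{-\delta t}$. Set
\[
\ip\nu f=\bar\eta^{-1}\int_0^\infty z_f(t)\,\dd t,\qquad h(x)=L_{x,1}(\lambda),\qquad\beta=\min(\delta,\varepsilon).
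\]
Then $\nu\ne0$, $\ip\nu V<\infty$, and uniformly in $|f|\le V$,
\[
\e^{-\lambda t}T_tf(1)=\sum_{j\ge0}\eta^{*j}*z_f(t)=\ip\nu f+O(\e^{-\beta t}).
\]
Insert this in \eqref{e:ren} with $F=\{1\}$. The measure $\e^{-\lambda v}m^{\{1\}}_{x,1}(\dd v)$ has mass $h(x)$, and its integral of $\e^{\delta v}$ is at most $CV(x)$. Also $\e^{-\lambda t}|T_t^{\{1\}}f(x)|\le C\e^{-\delta t}V(x)$. This gives \eqref{e:unif}, and hence \eqref{e:exp}.

\subsection{Necessity}

Suppose that \eqref{e:exp} holds at $x_0$ for one nonnegative $f\in\mathcal C_c$ with $\ip\nu f>0$. Lemma~\ref{L:green}(iii) gives $\rho=\lambda$. Moreover, $q\mapsto G_qf(x_0)$ extends meromorphically to a neighborhood of $\lambda$, with a pole at $\lambda$. We adapt Kendall's argument for renewal sequences, combined with Nummelin's splitting; see \cite{Nu} and \cite[Chapter 15]{MT}.

Fix $\alpha>\lambda$, and take $b$ to the right of the support of $f$. By \eqref{e:first} with $q=\alpha$, for $y<b$ and $\varphi\ge0$,
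\[
G_\alpha\varphi(y)\ge\e^{-Q(y,b)}L_{b,x_0}(\alpha)\,G_\alpha\varphi(x_0).
\]
After multiplying $f$ by a small constant, we may therefore assume that the kernel
\[
B(y,\cdot):=G_\alpha(y,\cdot)-f(y)\,G_\alpha(x_0,\cdot)
\]
is nonnegative. Put $u_n=G_\alpha^nf(x_0)$ and $a_n=G_\alpha B^{n-1}f(x_0)$ for $n\ge1$, and $u_0=1$. Expanding the powers of $G_\alpha$ gives $u_n=\sum_{j=1}^na_ju_{n-j}$. Since $G_\alpha^n=\int_0^\infty\frac{t^{n-1}}{(n-1)!}\e^{-\alpha t}T_t\,\dd t$, we deduce that
\[
A(w):=\sum_{n\ge1}a_nw^n=1-\frac1{1+wG_{\alpha-w}f(x_0)},\qquad0\le w<\alpha-\lambda.
\]
The right-hand side extends analytically across $w=\alpha-\lambda$. A power series with nonnegative coefficients is singular at its radius of convergence (Pringsheim's theorem). Hence $A(w)<\infty$ for some $w>\alpha-\lambda$.

For this $w$, let $\varphi=\sum_{n\ge0}w^nB^nf$ and $V=G_\alpha\varphi$. Then $V(x_0)=A(w)/w\in(0,\infty)$, and
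\[
wV=wB\varphi+A(w)f=\varphi+(A(w)-1)f.
\]
By Lemma~\ref{L:green}(i), $V\in\V$ and
\[
\A V=\alpha V-\varphi=(\alpha-w)V+(A(w)-1)f.
\]
Since $f$ has compact support, $\less\le\alpha-w<\lambda$.

Finally, suppose that \eqref{e:exp} holds for all $f\in\mathcal C_c$. Write $\e^{-\lambda t}T_tf(x_0)=\ip{\mu_t}{f}$, and choose a relatively compact open interval $I$ with $\nu(I)>0$. By the Banach-Steinhaus theorem on $\mathcal C_0(I)$, the measures $\mu_t$ converge to $h(x_0)\nu$ in total variation on $I$. The process $X$ spends no time in Lebesgue null sets, so $\int_t^{t+1}\mu_v\,\dd v$ is absolutely continuous. Hence so is $\nu$ on $I$. If $J$ were not spread out, then \eqref{e:clock} would make every $\mu_t$ singular, which contradicts the convergence. Theorem~\ref{T1} is proved.

\section{Proof of Theorem \ref{T2}}\label{s:2}

We first identify the eigenvalues with the zeros of $D_F(z):=\det(I-\hat\bm(z))$. The expansion then follows from the Paley-Wiener theorem, as in the classical theory of Volterra equations \cite[Chapters 2 and 7]{GLS}. For optimality, we show that any weight satisfying \eqref{e:unif} dominates a function $\tilde V\in\V$ with $\omega(\tilde V)$ at most about $\lambda-\beta$.

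\subsection{Eigenvalues as zeros of a determinant}

\begin{lemma}\label{L:eig}
Let $\omega(V)<q<\Re z$, and let $F$ be $(V,q)$-adapted. Then $z$ is an eigenvalue if and only if $D_F(z)=0$. Every corresponding eigenfunction is $O(V)$.
\end{lemma}

\begin{proof}
Let $\psi$ be an eigenfunction, with $|\psi|\le V_1$ and $\omega(V_1)<q_1<\Re z$. By Lemma~\ref{L:net}, some set $F'$ is both $(V,q)$-adapted and $(V_1,q_1)$-adapted. Write \eqref{e:ren} for $F'$ and $f=\psi$, divide by $\e^{zt}$ and let $t\to\infty$. This gives
\begin{equation}\label{e:psi}
\psi(x)=\sum_{y\in F'}\hat m^{F'}_{x,y}(z)\psi(y),\qquad x>0.
\end{equation}
Thus $\psi=O(V)$, and the same argument now proves \eqref{e:psi} with $F$ in place of $F'$. The restriction of $\psi$ to $F$ is then a nonzero vector fixed by $\hat\bm(z)$.

Conversely, extend such a vector to $(0,\infty)$ by \eqref{e:psi} with $F'=F$. Then $\psi=O(V)$, and the Markov property gives
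\[
T^F_t\psi(x)=\sum_{y\in F}\int_{(t,\infty)}\e^{z(t-v)}m^F_{x,y}(\dd v)\,\psi(y).
\]
Hence $\e^{zt}\psi(x)$ solves the same renewal equation \eqref{e:ren} as $T_t\psi(x)$. Both grow at most exponentially in $t$, so their Laplace transforms agree for large arguments. Iterating \eqref{e:ren}, where $\hat\bm$ is then a contraction, shows that they agree for every $t$.
\end{proof}

\subsection{The expansion}

Let $\omega(V)<q_0<q$, and let $F$ be $(V,q_0)$-adapted. Paths without jumps contribute a strictly upper triangular matrix to $\bm$. By \eqref{e:clock}, all the other paths contribute absolutely continuous measures. So the determinant of $\delta_0I-\bm$, computed with convolution products, belongs to the class
\[
\mathcal B=\Bigl\{\delta_0+g(t)\dd t:\ \int_0^\infty\e^{-qt}|g(t)|\,\dd t<\infty\Bigr\}.
\]
Its Laplace transform is $D_F$. By the Riemann-Lebesgue lemma, $D_F(z)\to1$ as $|z|\to\infty$ with $\Re z\ge q$. As $D_F$ is analytic for $\Re z>q_0$, it has finitely many zeros $z_1,\dots,z_n$ with $\Re z\ge q$, listed with multiplicity. By Lemma~\ref{L:eig}, these are the eigenvalues in that half-plane. Assume from now on that none has real part $q$.

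Suppose that $\xi\in\mathcal B$ and $\hat\xi(z_j)=0$. Then $\hat\xi(z)/(z-z_j)$ is the transform of the function
\[
t\mapsto-\int_{(t,\infty)}\e^{z_j(t-v)}\xi(\dd v),
\]
which is integrable against $\e^{-qt}\dd t$. Hence $\hat\xi(z)(z-q+1)/(z-z_j)$ is again the transform of an element of $\mathcal B$. Removing the zeros one by one, we see that
\[
D_F(z)\Pi(z),\qquad\text{where}\quad\Pi(z):=\prod_{j=1}^n\frac{z-q+1}{z-z_j},
\]
is the transform of an element of $\mathcal B$ and has no zero with $\Re z\ge q$. The Paley-Wiener theorem \cite[Theorem 2.4.1]{GLS} states that such an element has a convolution inverse $\xi\in\mathcal B$. Thus $1/D_F=\Pi\,\hat\xi$, and by Cramer's rule,
\[
\mathbf U=\pi*\xi*\operatorname{adj}(\delta_0I-\bm),\qquad\text{where }\hat\pi=\Pi.
\]
The measure $\pi$ is $\delta_0$ plus a finite linear combination of the densities $t^l\e^{z_jt}$.

By \eqref{e:dec} and \eqref{e:adapt}, for $|f|\le V$ we now have $T_tf(x)=T^F_tf(x)+\pi*g(t)$ for a function $g$ with $|g(t)|\le C\e^{qt}V(x)$. Since $\Re z_j>q$,
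\[
\int_0^t(t-v)^l\e^{z_j(t-v)}g(v)\,\dd v=\e^{z_jt}\int_0^\infty(t-v)^l\e^{-z_jv}g(v)\,\dd v+O\bigl(\e^{qt}V(x)\bigr).
\]
The last integral is a polynomial in $t$, and part (i) follows.

\subsection{The best exponent}

Applying \eqref{e:unif} to eigenfunctions shows that every eigenvalue $z\ne\lambda$ has $\Re z<\lambda$. By (i), $\max(\less,\lambda_1)<\lambda$. Take $q$ strictly between these two numbers, and $V\in\V$ with $\omega(V)<q$. Only $z=\lambda$ occurs in the expansion, and Theorem~\ref{T1} forces $P_{\lambda,f,x}\equiv h(x)\ip\nu f$. So \eqref{e:unif} holds with $\beta=\lambda-q$.

Conversely, suppose that \eqref{e:unif} holds with some $\beta>0$ for a positive $\nu$-integrable function $V$. Taking $t=0$ and $f=V$ shows that $h=O(V)$. Fix $q\in(\lambda-\beta,\lambda)$, and put $\alpha=\lambda+1$ and $w=\alpha-q<1+\beta$. Integrating \eqref{e:unif} gives
\[
G_\alpha^nf\le\ip\nu f\,h+C(1+\beta)^{-n}V\qquad\text{for }0\le f\le V,\ n\ge1.
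\]
Choose $n$ such that $Cw^n(1+\beta)^{-n}\le1/4$. Then choose a compact interval $I$ such that $w^n\ip\nu{V\Ind_{I^c}}h\le V/4$. The operator $S\varphi=wG_\alpha(\varphi\Ind_{I^c})$ satisfies $SV=O(V)$ and
\[
S^nV\le w^nG^n_\alpha(V\Ind_{I^c})\le V/2.
\]
Therefore $\tilde V=\sum_{j\ge0}S^jG_\alpha V$ is $O(V)$, and $\tilde V=G_\alpha(V+w\Ind_{I^c}\tilde V)$. By Lemma~\ref{L:green}(i), $\tilde V\in\V$ and $\A\tilde V\le q\tilde V$ outside $I$. This proves that $\less\le q$.

Suppose that $z\neq\lambda$ is an eigenvalue with $\Re z>q$. By Lemma~\ref{L:eig}, its eigenfunction $\psi$ is $O(\tilde V)$, hence $O(V)$. Then \eqref{e:unif} gives
\[
\e^{(z-\lambda)t}\psi(x)-h(x)\ip\nu\psi=O(\e^{-\beta t})\qquad\text{for every }x.
\]
This is impossible, because $-\beta<\Re z-\lambda<0$. So $\lambda_1\le q$, and letting $q\downarrow\lambda-\beta$ completes the proof.

\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{s:3}

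We assume \eqref{e:ss} until Section~\ref{s:com}. For $V\in\V$, we write
\[
\frac{\A V}{V}=\gamma\,\theta_V+K\,(M_V-1),\qquad\theta_V(x):=\frac{xV'(x)}{V(x)},\qquad M_V(x):=\int\frac{V(ux)}{V(x)}\,p(\dd u).
\]
Upper bounds on $\less$ come from explicit choices of $V$. Lower bounds on $\less$ and $\lambda$ rest on the fact that an upper bound on $\theta_V$ gives a lower bound on $M_V$, which in turn improves the bound on $\theta_V$. This Riccati argument is borrowed from the oscillation theory of delay equations \cite{GL}.

\subsection{A Riccati inequality}

\begin{lemma}\label{L:ric}
Let $V\in\V$ and $q\in\RR$. Let $(x_n)$ be a sequence, and set $I_n(R)=[x_n/R,Rx_n]$. Let $\tilde\gamma>0$ and $\tilde K$ be functions that converge uniformly on $I_n(R)$ to constants $a\ge0$ and $b>0$, for every $R>1$. Suppose that for every $R$ and all large $n$,
\begin{equation}\label{e:ric}
\tilde\gamma\,\theta_V+\tilde K\,(M_V-1)\le q\qquad\text{on }I_n(R).
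\end{equation}
Then $\Psi(a,b)\le q$.
\end{lemma}

\begin{proof}
Let $\theta^*=\lim_{R\to\infty}\limsup_n\operatorname{ess\,sup}_{I_n(R)}\theta_V$. By \eqref{e:ric}, $\theta_V\le(q+\tilde K)/\tilde\gamma$. If $a>0$, it follows that $\theta^*<\infty$. If $a=0$, then $\Psi(a,b)=-b$, so we may suppose that $q<-b$, and then $\theta^*=-\infty$.

Suppose first that $\theta^*$ is finite, so that $a>0$. Take $\theta>\theta^*$ and $u_0\in(0,1)$. For large $n$, we have $V(ux)/V(x)\ge u^\theta$ for all $x\in I_n(R)$ and $u\in[u_0,1)$. Then \eqref{e:ric} gives
\[
a\theta^*+b\Bigl(\int_{[u_0,1)}u^\theta p(\dd u)-1\Bigr)\le q.
\]
Letting $u_0\downarrow0$ and $\theta\downarrow\theta^*$ yields the claim, by monotone convergence.

It remains to exclude $\theta^*=-\infty$. Pick $0<u_0<u_1<1$ with $p_1:=p([u_0,u_1])>0$. Given $N>0$, we have $\theta_V\le-N$ on $I_n(1/u_0)$ for large $n$. For $x\in[x_n,x_n/\sqrt{u_1}]$, it follows that
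\[
M_V(x)V(x)\ge p_1V(u_1x)\qquad\text{and}\qquad V(x)\le u_1^NV(u_1x).
\]
If $N$ and then $n$ are large enough, \eqref{e:ric} therefore gives
\[
xV'(x)\le-\delta V(u_1x)\le-\delta V(\sqrt{u_1}\,x_n),\qquad\delta:=\frac{bp_1}{2(a+1)}.
\]
Integrating against $\dd x/x$ over this interval, we obtain
\[
V(x_n)\ge\frac\delta2\,|\ln u_1|\,V(\sqrt{u_1}\,x_n)\ge\frac\delta2\,|\ln u_1|\,u_1^{-N/2}\,V(x_n).
\]
This is false for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $(a,b)\in\Gamma$, and choose $x_n\to0$ or $x_n\to\infty$ along which $(\gamma,K)$ tends to $(a,b)$. The convergence is uniform on every $I_n(R)$. Lemma~\ref{L:ric} then gives $\omega(V)\ge\Psi(a,b)$ for all $V\in\V$.

Conversely, let $q>\sup_\Gamma\Psi$. The compact set $\Gamma$ is covered by finitely many open sets, on each of which $b>0$ and $a\theta_i+b(M(\theta_i)-1)<q$ for a fixed $\theta_i$. Take a continuous partition of unity $(\chi_i)$ for this cover, on a compact neighborhood $\Gamma'$ of $\Gamma$. By convexity of $M$, the function $\Theta=\sum_i\chi_i\theta_i$ satisfies
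\[
a\,\Theta(a,b)+b\bigl(M(\Theta(a,b))-1\bigr)<q\qquad\text{on }\Gamma'.
\]
Let $\theta_0=\min_i\theta_i$, so that $M(\theta_0)<\infty$. Define $V$ by $V(1)=1$, with $\theta_V=\Theta(\gamma,K)$ near $0$ and $\infty$, and $\theta_V=\theta_0$ elsewhere. Then $V(ux)/V(x)\le u^{\theta_0}$, so $V\in\V$. For fixed $u$, the uniform continuity of $\Theta$ gives $V(ux)/V(x)-u^{\theta_V(x)}\to0$ as $x\to0,\infty$. By dominated convergence, $M_V-M(\theta_V)\to0$. Hence $\omega(V)\le q$.

\subsection{Proof of Theorem \ref{T4}}

We first locate the sign of $\Psi(1,\cdot)$. For $\theta<0$ and $\theta'>1$, the convexity of $M$ and the identity $M(1)=1$ give
\[
\frac{|\theta|}{M(\theta)-1}\le\frac{\theta'-1}{1-M(\theta')}\le\frac{\theta'}{1-M(\theta')}-1.
\]
Thus $r_-<r_+$. For $b>0$, the function $\theta\mapsto\theta+b(M(\theta)-1)$ is lower semicontinuous and tends to $\infty$ at both ends, so it attains its minimum. It is positive on $[0,1]$, because $M(0)>1$. By the definition of $r_\pm$,
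\begin{equation}\label{e:sign}
\Psi(1,b)>0\ \text{ if }r_-<b<r_+,\qquad\Psi(1,b)<0\ \text{ if }b<r_-\text{ or }b>r_+.
\end{equation}

\emph{The bound $\less\le0$.} We define $V$ on an interval $(0,x_1]$ as follows.
\begin{itemize}
\item Under (0a), take $V(x)=x^{\theta_0}$, where $\theta_0<0$ and $|\theta_0|/(M(\theta_0)-1)>\limsup_{x\to0}r(x)$. Then $\A V\le0$ near $0$.
\item Under (0b), take $V(x)=x$ and put $\theta_0=1$. Then $\A V/V=\gamma\to0$.
\item Under (0c), take $V(x)=\exp(-2M(0)\int_0^xK/c)$ and put $\theta_0=0$. Choose $x_1$ so small that $V\ge1/2$. Then $M_V\le2M(0)$, so $\A V\le0$ on $(0,x_1]$.
\end{itemize}
Extend $V$ continuously by a multiple of $x^\theta$, with $\theta>1$. For large $x$ we have $V(ux)/V(x)\le Cu^{\theta_0}$, and $M(\theta_0)<\infty$. So $V\in\V$, and as $x\to\infty$,
\[
\A V/V=\gamma\,\theta+K\bigl(M(\theta)-1+o(1)\bigr).
\]
Under ($\infty$b), the upper limit of this expression is at most $0$, since $M(\theta)<1$. Under ($\infty$a), it is eventually negative if we choose $\theta$ with $\theta/(1-M(\theta))<\liminf_{x\to\infty}r(x)$. In all cases $\omega(V)\le0$.

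\emph{The bound $\lambda>0$.} Suppose that $\lambda\le0$. Lemma~\ref{L:green}(ii) provides $V\in\V$ with
\begin{equation}\label{e:zero}
\theta_V\le r\,(1-M_V)\le r.
\end{equation}
We claim that $V$ is nonincreasing near $0$. Under (0a) or (0b), we have $r\le b<r_+$ on some interval $(0,x_1)$. Let $\theta^*\le b$ be the essential supremum of $\theta_V$ on this interval, so that $M_V\ge M(\theta^*)$ there. If $\theta^*>0$, then \eqref{e:zero} forces $M(\theta^*)<1$ and $\theta^*\le b(1-M(\theta^*))$. This contradicts $b<r_+$. Under (0c), \eqref{e:zero} gives $M_V(x)\ge M(0)\exp(-\int_0^xK/c)>1$ for small $x$, so again $\theta_V\le0$ near $0$.

Next, suppose that $V$ is nonincreasing on $(0,x_2]$. Since $V$ is continuous and $M(0)>1$, for $x$ slightly larger than $x_2$ we have
\[
M_V(x)\ge M(0)\inf_{y\le x}V(y)/V(x)>1.
\]
By \eqref{e:zero}, $V$ is nonincreasing beyond $x_2$ as well. Hence it is nonincreasing on $(0,\infty)$, and $M_V\ge1$ everywhere.

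Choose $b\in(r_-,r_+)$ with $b<\liminf_{x\to\infty}r(x)$. Then \eqref{e:zero} gives $\theta_V+b(M_V-1)\le0$ for large $x$. Lemma~\ref{L:ric} yields $\Psi(1,b)\le0$, which contradicts \eqref{e:sign}.

\emph{Sharpness.} Take $r\equiv b>0$ constant, and let $\theta$ attain the minimum in $\Psi(1,b)$. For $V_0(x)=x^\theta$, we have $\A V_0=\gamma\,\Psi(1,b)V_0$. In each of the following examples, $X$ is irreducible and $\less=\lambda$, so \eqref{e:exp} fails.

First let $\gamma(x)=\min(x,1/x)$, with $b<r_-$ or $b>r_+$. Then $\lambda\le0$ by \eqref{e:sign}. If some $V$ had $\omega(V)<0$, then $\theta_V+b(M_V-1)$ would tend to $-\infty$, and Lemma~\ref{L:ric} would give the absurd value $\Psi(1,b)=-\infty$. So $\less=\lambda=0$. When $b<r_-$, condition (0a) holds, so $r_-$ cannot be lowered in ($\infty$b). When $b>r_+$, condition ($\infty$a) holds, so $r_+$ cannot be raised in (0b).

Next let $r_-<b<r_+$, with $\gamma(x)=\min(1,x)$ or $\gamma(x)=\min(1,1/x)$. The function $V_0$ gives $\lambda\le\Psi(1,b)$, and Lemma~\ref{L:ric} gives $\less\ge\Psi(1,b)$. In the first case (0b) holds, so $r_+$ cannot be lowered in ($\infty$a). In the second case ($\infty$b) holds, so $r_-$ cannot be raised in (0a). Theorem~\ref{T4} is proved.

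\subsection{Miscellaneous comments}\label{s:com}

\begin{enumerate}
\item Once $\less$ is known, the inequality $\lambda>\less$ can be tested by a Sturm-type criterion, valid for general kernels. For $a>0$ and $q\in\RR$, let $w_a$ solve the linear Volterra problem
\[
c(x)w_a'(x)+\int_{[a,x)}w_a(y)\,k(x,\dd y)-K(x)w_a(x)=q\,w_a(x),\qquad w_a(a)=1,
\]
on $[a,\infty)$. \emph{Then $\lambda>q$ if and only if $w_a$ has a zero for some $a>0$.}

Indeed, suppose that $q\ge\lambda$. Take $V\in\V$ with $\A V\le qV$, and set $g=w_a/V$. As long as $g\ge0$,
\[
c(x)V(x)g'(x)\ge\int_{[a,x)}(g(x)-g(y))V(y)\,k(x,\dd y).
\]
So $D(x)=\int_a^x(g')^-$ satisfies $D'\le D\,kV/(cV)$, and $D\equiv0$ by Gronwall's lemma. Thus $g$ is nondecreasing and $w_a>0$.

Conversely, suppose that every $w_a$ is positive. Apply Lemma~\ref{L:tilt} to $w_a$ and to the kernel restricted to $[a,\infty)$. It shows that the paths which stay in $[a,\infty)$ contribute at most $1$ to $L_{x,x}(q)$. Letting $a\downarrow0$ gives $q\ge\lambda$.

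\item The measure $J$ is spread out as soon as $\dd x\,k(x,\dd y)$ is not singular with respect to planar Lebesgue measure. For equal mitosis, it is absolutely continuous when $c(x)\neq2c(x/2)$ almost everywhere, since $x\mapsto s(x)-s(x/2)$ then has a nonzero derivative almost everywhere. For $c(x)=x$ and a self-similar kernel, $J$ is equivalent to the image of $p$ under $u\mapsto-\ln u$. Theorem~\ref{T1} then excludes \eqref{e:exp} for every purely atomic $p$.

\item The proof of Theorem~\ref{T1} shows that \eqref{e:exp} implies $L_{1,1}(q)<\infty$ for some $q<\lambda$. This sufficient condition of \cite{BW} is therefore also necessary.

\item Theorem~\ref{T2}(ii) concerns the uniform bound \eqref{e:unif}. We do not claim that the same exponent is optimal for a fixed $f\in\mathcal C_c$ and a fixed $x$. Nor do we identify the best exponent when $J$ is spread out but has a singular part.
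\end{enumerate}

\end{document}
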